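# Complete bulk-edge correspondence for nonlinear eigenvalue problems and the exact phase diagram of the Haldane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk-edge correspondence has lately been extended to nonlinear eigenvalue problems through the Chern number of auxiliary bands. Such results show that a nonzero invariant forces edge states. Here we prove the converse for two-dimensional lattices, at any strength of the nonlinearity and for complex as well as real frequencies. All edge states in a region of frequencies can be removed by a finite-range boundary term, rational in the frequency, exactly when two bulk winding numbers vanish there. For Hermitian systems and boundaries, the auxiliary Chern number is the only further obstruction. For the Haldane model with any analytic frequency-dependent mass, we obtain the exact phase diagram and show that the auxiliary Chern number alone is complete.

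## I. Introduction

A band insulator with a nonzero Chern number has edge states for every termination of the lattice [1,2]. In dispersive media the matrices depend on the frequency, so the eigenvalue problem is nonlinear. Isobe, Yoshida, and Hatsugai [3] extended the bulk-edge correspondence (BEC) to this setting by means of auxiliary eigenvalues. They assumed weak nonlinearity, and noted that strong nonlinearity can produce complex frequencies and gapless edge states that their invariant does not describe. Cheng, Jiang, and Gao [4] applied the method to the Haldane model and mapped its phases numerically.

Later work treated the Rice-Mele model [5], skin effects [6], complex edge frequencies in a non-Hermitian chain [7], and a non-Bloch Chern number [8]. A Chern number defined by an integral over complex frequency is known for lossy photonic media [9]. Two independent Chern numbers occur in linear problems with an indefinite metric [10,11].

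These results leave open whether still other invariants protect edge states. To exclude them, one must construct a boundary without edge states whenever the known invariants vanish. At a single frequency this follows from the index theory of continuous families [12]; see also the recent completeness result for bosonic zero modes [13]. A region of frequencies is harder. The boundary is one analytic function of $\omega$, so local solutions cannot be patched together, and Hermiticity ties its values at $\omega$ and $\bar\omega$.

We solve this problem in Theorem 1. Its necessity part is assembled from known index theory. The new results are the sufficiency part, its corollary for nonzero invariants, and the exact treatment of the Haldane model. We use Grauert's theorem [14], whose application to holomorphic operator families is classical [15], through a congruence that preserves Hermiticity.

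Section II defines the problem. Section III proves the correspondence and derives the phase diagram. Section IV is a summary.

## II. Nonlinear eigenvalue problem of the Haldane model and its generalization

The model of Ref. [4] is $H(\mathbf k)\psi=\omega S(\omega)\psi$ with $S=\mathrm{diag}(1-M_s,1+M_s)$. We set $t_1=1$ and $\tau=t_2\sin\varphi>0$. The bond vectors are $a_1=(0,-1)$ and $a_{2,3}=(\pm\sqrt3/2,1/2)$, with $b_1=a_2-a_3$ and cyclic permutations. Put

$$f=\sum_n e^{i\mathbf k\cdot a_n},\qquad w=\sum_n e^{i\mathbf k\cdot b_n},\qquad |f|^2=3+2\,\mathrm{Re}\,w .$$

The problem is then $P\psi=0$, where

$$P=H-\omega S=\begin{pmatrix}d-\omega&\bar f\\ f&-d-\omega\end{pmatrix},\qquad d=m(\omega)-2\tau\,\mathrm{Im}\,w, \tag{1}$$

and $m(\omega)=M+\omega M_s(\omega)$. Reference [4] takes $m=M+\tanh\omega$ and $\tau=1$. We allow any holomorphic $m$ with $m(\bar\omega)=\overline{m(\omega)}$. The eigenvalues $\lambda$ of $P$ are the auxiliary eigenvalues.

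More generally, we consider any $N\times N$ matrix

$$P(\omega,k,q)=\sum_{|j|\le r}A_j(\omega,k)e^{ijq}.$$

Here $(k,q)$ are positively oriented lattice momenta along and across the edge. The $A_j$ are trigonometric polynomials in $k$ whose coefficients are holomorphic on an open set $\Omega\subset\mathbb C$. Poles are left out of $\Omega$. No monotonicity in $\omega$ is assumed.

For a family $F$ write $F^\sharp(\omega)=F(\bar\omega)^\dagger$, at fixed real momenta. We call $F$ *Hermitian* if $F^\sharp=F$. The *bulk gap* is the open set

$$\mathcal G=\{\omega\in\Omega:\ \det P(\omega,k,q)\ne0\ \text{for all }k,q\}.$$

On $\mathcal H=\ell^2(\{1,2,\dots\},\mathbb C^N)$ the half-plane operator $T=T[P]$ is

$$(T\psi)_y=\sum_jA_j\psi_{y+j},\qquad \psi_y=0\ \text{ for }y\le0 .$$

Let $\Pi_L$ project onto the first $L$ layers. A *boundary term* is an operator $V=\Pi_LV\Pi_L$, for some finite $L$, that is a trigonometric polynomial in $k$ and is holomorphic in $\omega$ near the frequencies considered.

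For $\omega\in\mathcal G$ the operator $T+V$ is Fredholm. It fails to be invertible exactly when it has a normalizable right or left null vector, which we call an *edge state*. We say that $V$ *clears* a compact set $K\subset\mathcal G$ if $T+V$ is invertible for all $\omega\in K$ and all $k$.

## III. Nonlinear bulk-edge correspondence

### A. Bulk invariants and the main theorem

For a projector $R$ on an oriented torus let $c_1(R)=\frac{i}{2\pi}\int\mathrm{tr}\,R\,dR\wedge dR$. We use three integers:

$$\nu(\omega)=\frac1{2\pi i}\int_0^{2\pi}\partial_q\log\det P\,dq,$$

$$W(\Gamma)=-\frac1{24\pi^2}\int_{\Gamma\times\mathbb T^2}\mathrm{tr}\,(P^{-1}dP)^3,$$

$$C(\omega)=c_1\big(R_-(\omega)\big).$$

The first is the skin-effect winding number [6]. In the second, $\Gamma$ is a piecewise smooth loop in $\mathcal G$ with parameter $s$, and the orientation is $(s,k,q)$. It is a closed-contour form of the invariant of Ref. [9]. The third is the auxiliary Chern number [3,4], defined for Hermitian $P$ and real $\omega\in\mathcal G$, where $R_-$ projects onto $\lambda<0$.

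**Theorem 1.** *Let $U\subset\mathcal G$ be open.*

*(a) Every compact $K\subset U$ can be cleared by a boundary term if and only if $\nu=0$ on $U$ and $W(\Gamma)=0$ for every loop $\Gamma$ in $U$.*

*(b) Let $P$ be Hermitian and $U$ symmetric about the real axis. Every compact $K\subset U$ can be cleared by a Hermitian boundary term if and only if the conditions in (a) hold and $C=0$ on $U\cap\mathbb R$.*

*In both cases the boundary term can be chosen rational in $\omega$.*

The set $U$ may be disconnected and may surround any number of real or complex bands. The proof occupies the next three subsections.

We use standard facts about continuous matrix symbols [16]. The map $a\mapsto T[a]$ is norm continuous, $T[a]^\dagger=T[a^\dagger]$, and $T[a]T[b]-T[ab]$ is compact. If $a$ is invertible, $T[a]$ is Fredholm, and in our convention its index is the winding number of $\det a$.

### B. Counting the edge states

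Since $T+V$ has index $\nu$, the condition $\nu=0$ is necessary.

Now let $F$ be a continuous family of Fredholm operators of index zero on a compact parameter space. For large $L$ it is uniformly bounded below on $(1-\Pi_L)\mathcal H$. This holds locally because $F$ has a left inverse modulo compact operators, and uniformly by compactness. Hence

$$\mathcal E=\big(F(1-\Pi_L)\mathcal H\big)^\perp$$

is a vector bundle of rank $LN$. Let $\Phi:\Pi_L\mathcal H\to\mathcal E$ be $F$ followed by orthogonal projection. Then $F$ is invertible exactly where $\Phi$ is. Moreover, any trivialization $\Phi':\Pi_L\mathcal H\to\mathcal E$ gives an invertible family

$$F'=F+(\Phi'-\Phi)\Pi_L. \tag{2}$$

Let $\ell$ be a path of frequencies that is either closed or has $F$ invertible at both ends for all $k$. Define $n(\ell)$ as the first Chern number of the index bundle $[\Pi_L\mathcal H]-[\mathcal E]$ on $\ell\times S^1$, relative to the ends. It is minus the number of zeros of $\det\Phi$, counted with their degrees in $(s,k)$. The adjoint family has the opposite index bundle, and so the opposite $n$.

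Near a simple edge branch $\omega_e(k)$, $\det\Phi$ is a nonzero multiple of $\omega-\omega_e(k)$. Thus $n(\ell)$ is the net number of branches that cross $\ell$ from right to left as $k$ increases.

For $F=T+V$, with any continuous compact $V$, the family index theorem for Toeplitz operators [17] gives

$$n(\Gamma)=W(\Gamma). \tag{3}$$

We recall the argument to fix the sign. Both sides are additive homotopy invariants of the symbol. The group $K^1(\mathbb T^3)$ is generated by three scalar phases, on which both vanish, and by $a=e^{iq}R(s,k)+1-R(s,k)$. For this symbol the index bundle is the range of $R$, while

$$\mathrm{tr}(a^{-1}da)^3=6i(\cos q-1)\,dq\wedge\mathrm{tr}\,R\,dR\wedge dR .$$

Both sides therefore equal $c_1(R)$.

The same calculation shows that, for a linear problem $H-\omega$ and a counterclockwise contour, $W$ is the Chern number of the enclosed bands. Apply this to $P(\omega)-\lambda$, with $\omega$ real and $P,V$ Hermitian. Equation (3) becomes the usual BEC: $C(\omega)$ is the net number of auxiliary edge branches that cross $\lambda=0$ downward.

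Clearing a loop thus requires $W=0$, and clearing a real frequency by a Hermitian term requires $C=0$. This proves necessity in Theorem 1.

### C. A continuous boundary without edge states

We turn to sufficiency. In case (b), first enlarge $K$ by its mirror image. Take a fine square grid that has the real axis as a grid line, and let $X$ be the union of the closed squares that meet $K$. Then $K\subset\mathrm{int}\,X$ and $X\subset U$.

**Lemma 1.** *If the invariants vanish as in Theorem 1, there is a continuous compact-valued $V_0$ on $X\times S^1$ with $T+V_0$ invertible. In case (b) it can be chosen with $V_0^\sharp=V_0$.*

*Proof.* We begin with case (b). Put $X_0=X\cap\mathbb R$ and $X_+=X\cap\{\mathrm{Im}\,\omega\ge0\}$.

*Step 1: the real axis.* Let $I$ be one of the intervals of $X_0$. The negative and positive spectral bundles of $P$ on $I\times\mathbb T^2$ have Chern numbers $\pm C=0$, so both are trivial. Hence $\mathrm{sgn}\,P=uJu^\dagger$, with $u$ continuous and unitary and $J$ a constant diagonal matrix of signs. Then

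$$P=b^\dagger Jb,\qquad b=u^\dagger|P|^{1/2}.$$

Multiplying the first row of $b$ by a power of $e^{iq}$ preserves this identity, so we may assume that $T[b]$ has index zero.

Every complex vector bundle on $I\times S^1$ is trivial. By Eq. (2), some finite-rank perturbation $B$ of $T[b]$ is therefore invertible there. The operator $B^\dagger JB$ is self-adjoint and invertible, and it differs from $T[P]$ by a compact operator.

Extend this difference continuously from $X_0\times S^1$ to $X_+\times S^1$ by the Tietze–Dugundji theorem, and then to the lower half by the symmetry $\sharp$. We obtain a family $F=F^\sharp$ on $X\times S^1$, with $F-T$ compact, that is invertible over $X_0$.

*Step 2: vanishing of the counts.* Let $\ell$ be a path in $X_+$. If it is closed, then $n(\ell)=W(\ell)=0$. If its ends lie in $X_0$, close it to a loop $\Gamma$ by its reversed mirror image. On the mirror path $F$ is replaced by its adjoint, which changes the sign of $n$, and the reversal changes the sign again. Thus $2n(\ell)=W(\Gamma)=0$.

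*Step 3: extending the trivialization.* Over $X_0\times S^1$ the map $\Phi$ trivializes $\mathcal E$. We extend this trivialization to $X_+\times S^1$.

Collapse the squares of $X_+$ through their upper sides, starting with the top row. This deformation retracts $X_+$ onto a graph containing $X_0$. Choose a subgraph that contains $X_0$ and all vertices, whose components are trees each containing at most one interval of $X_0$, and that is maximal with these properties.

If a tree contains an interval, the trivialization extends over its product with $S^1$ by retraction. Over the other trees we choose any trivialization.

Each remaining edge $e$ gives a cylinder $e\times S^1$ with trivializations at both ends. Loops in $GL_{LN}(\mathbb C)$ are classified by the winding of the determinant. The trivialization therefore extends over the cylinder exactly when one relative winding number vanishes.

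By maximality, $e$ either joins a tree to itself or joins two trees that both meet $X_0$. Together with paths in these trees, it forms a path $\ell$ of the kind treated in Step 2. The relative winding number is $\pm n(\ell)=0$.

The trivialization thus extends over the graph times $S^1$, and by retraction over $X_+\times S^1$. Equation (2) gives an invertible family that equals $F$ on the real axis. Reflecting it proves case (b).

For case (a), take $F=T$ and apply Step 3 to all of $X$, with $X_0$ empty. Only closed paths occur. ∎

### D. Making the boundary analytic

The family $V_0$ depends on both $\omega$ and $\bar\omega$, so it does not yet define a nonlinear eigenvalue problem. We now remove the dependence on $\bar\omega$ without losing invertibility or Hermiticity.

**Lemma 2.** *Given $V_0$ as in Lemma 1, there is a boundary term, rational in $\omega$, that clears $K$. It is Hermitian in case (b).*

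*Proof.* Again we begin with case (b). Write $\bar\partial=\partial/\partial\bar\omega$ and $\zeta=e^{ik}$.

*Step 1: smoothing.* Invertibility on a compact set survives small uniform perturbations. We truncate $V_0$ to finitely many layers, apply the Stone–Weierstrass theorem, and average with the $\sharp$-image. We may thus assume that $V_0=V_0^\sharp=\Pi V_0\Pi$, with $\Pi=\Pi_L$, and that $V_0$ is a polynomial in $\omega,\bar\omega,\zeta^{\pm1}$.

Then $F_0=T+V_0$ is invertible on $X\times\mathcal A$, where $\mathcal A$ is a thin annulus around $|\zeta|=1$. Define

$$\alpha=\tfrac12F_0^{-1}\bar\partial F_0 . \tag{4}$$

This family is smooth in $\omega$ and holomorphic in $\zeta$. Since $\bar\partial T=0$, it satisfies $\alpha=\alpha\Pi$.

*Step 2: solving $\bar\partial G=-\alpha G$.* Consider the trivial bundle with finite-dimensional fiber $\Pi\mathcal H$ over $\mathrm{int}\,X\times\mathcal A$. The operators $\bar\partial+\Pi\alpha$ and $\partial/\partial\bar\zeta$ commute. By the Koszul–Malgrange theorem [18], their common null sections are the holomorphic sections of a holomorphic structure on this bundle.

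Grauert's theorem [14] states that a topologically trivial holomorphic vector bundle on a Stein manifold is holomorphically trivial. A product of open planar sets is Stein. Hence there is a smooth invertible matrix function $g$ on $\Pi\mathcal H$ with

$$\bar\partial g=-\Pi\alpha g .$$

Choose $\chi\in C_c^\infty(\mathrm{int}\,X)$ equal to one on a symmetric neighborhood $X'$ of $K$. For real $k$ put

$$h(\omega,k)=-\frac1\pi\int\frac{\chi(\omega')\,(1-\Pi)(\alpha g)(\omega',k)}{\omega-\omega'}\,d^2\omega' .$$

Then $\bar\partial h=-(1-\Pi)\alpha g$ on $X'$. On $\Pi\mathcal H\oplus(1-\Pi)\mathcal H$ define

$$G=\begin{pmatrix}g&0\\h&1\end{pmatrix}.$$

This operator is invertible, and $G-1$ has finite rank. Because $\alpha=\alpha\Pi$, it satisfies $\bar\partial G=-\alpha G$ on $X'$.

*Step 3: the congruence.* Put

$$F_1=G^\sharp F_0G . \tag{5}$$

This family is invertible and Hermitian, and $F_1-T$ is compact. The operation $\sharp$ reverses products and commutes with $\bar\partial$. Therefore $\bar\partial G^\sharp=-G^\sharp\alpha^\sharp$, and Eq. (4) gives

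$$\alpha^\sharp F_0=F_0\alpha=\tfrac12\bar\partial F_0 .$$

It follows that

$$\bar\partial F_1=G^\sharp\big(-\alpha^\sharp F_0+\bar\partial F_0-F_0\alpha\big)G=0 .$$

Thus $V_1=F_1-T$ is holomorphic in $\omega\in X'$.

*Step 4: finite range.* We make three approximations, each uniformly small on $K\times S^1$. First truncate $V_1$ to finitely many layers. Next replace it by a Fejér mean in $k$, whose coefficients are still holomorphic on $X'$. Finally, use Runge's theorem to replace these coefficients by rational functions without poles in $K$. Averaging with the $\sharp$-image restores Hermiticity without increasing the error. The resulting term clears $K$.

In case (a), omit the averaging, take $\alpha=F_0^{-1}\bar\partial F_0$, and replace Eq. (5) by $F_1=F_0G$. ∎

This completes the proof of Theorem 1.

### E. Systems with nonzero invariants

The theorem also shows that the bulk fixes no robust feature of the edge spectrum beyond these integers.

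**Corollary.** *Let $P$ and $Q$ be two $N\times N$ systems whose bulk gaps contain $U$. They can be joined without interface states on every compact $K\subset U$ if and only if their invariants $\nu$ and $W$ agree on $U$. For Hermitian systems and couplings, with $U$ symmetric, $C$ must agree as well.*

*Suppose that the invariants agree, and let $F_Q=T[Q]+V_Q$ be any edge of $Q$ defined near $K$. Then there are edges $F_L=T[P]+V_L$ of $P$ with the following properties as $L\to\infty$.*

1. *A compact subset of $K\times S^1$ without edge states of $F_Q$ eventually has none of $F_L$.*
2. *At fixed $k$, every isolated edge frequency of $F_Q$ in $\mathrm{int}\,K$ is a limit of edge frequencies of $F_L$.*

*Proof.* Folding the interface gives a half-plane of $P(\omega,k,q)\oplus Q(\omega,k,-q)$. Its invariants are the differences of those of $P$ and $Q$, so Theorem 1 gives the first claim.

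Build $F_L$ from $F_Q$ on the layers $y\le L$ and $P$ on the layers $y>L$, joined by the interface without states. Choose cutoffs with $\chi_1^2+\chi_2^2=1$ and slopes $O(1/L)$, where $\chi_1=1$ for $y\le L/3$ and $\chi_1=0$ for $y\ge2L/3$.

For large $L$, the operator $F_L$ acts on $\chi_1\psi$ as $F_Q$ and on $\chi_2\psi$ as the interface operator. Also $\|[F_L,\chi_j]\|=O(1/L)$. On the compact set in item 1 this gives

$$\|F_L\psi\|\ge\big(c-O(1/L)\big)\|\psi\|$$

with $c>0$. The same bound holds for the adjoint. This proves item 1, with a uniform bound on $F_L^{-1}$.

For item 2, take a small disc around the edge frequency $\omega_0$, and let $\psi$ be a null vector of $F_Q(\omega_0)$. If $F_L$ were invertible on the disc for infinitely many $L$, item 1 and the maximum principle would bound $F_L(\omega_0)^{-1}$ uniformly. This contradicts $F_L(\omega_0)\chi_1\psi\to0$. ∎

Two examples show that the ingredients of Theorem 1 are needed.

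*The auxiliary Chern number is not sufficient in general.* Take the bilayer $P\oplus(-P)$ built from Eq. (1) with $m=0$, an indefinite problem of the type studied in Refs. [10,11]. Then $C=0$ at every real gap frequency, but $W(\Gamma)=2$ for a circle around the lower bands. Both values on $\Gamma$ survive small Hermitian couplings and nonlinearities. By Theorem 1, a Hermitian boundary can clear the two real points of $\Gamma$. By Eq. (3), every such boundary has edge states at nonreal points of $\Gamma$. Thus $W$ can protect edge states that the auxiliary Chern number misses, a possibility left undescribed in Ref. [3].

*The boundary must be allowed to depend on the frequency.* Take

$$P=\sin\omega\,\sigma_x+\sin q\,\sigma_y+(1+\cos\omega+\cos q)\sigma_z .$$

It is gapped for real $\omega$ and independent of $k$. All three invariants therefore vanish near $K=[0,2\pi]$, and $K$ can be cleared. As a function of $(\omega,q)$, however, $P$ is the model of Ref. [19] with Chern number $\pm1$. For a Hermitian $V$ independent of $\omega$, the loop $T(\omega)+V$ has spectral flow $\pm1$, so an edge state remains in $K$.

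### F. Phase diagram of the Haldane model

We return to Eq. (1). Put $\gamma=3\sqrt3\,\tau$. For real $m$, let $\Delta_-(m)$ and $\Delta_+(m)$ be the minimum and maximum over $\theta$ of

$$\sqrt{(1+2\cos\theta)^2+\big[m-4\tau\sin\theta\,(1-\cos\theta)\big]^2}. \tag{6}$$

**Theorem 2.** *The following statements hold for any $m(\omega)$ as in Sec. II and any lattice direction of the edge.*

*(a) A real frequency in $\Omega$ is metallic, meaning outside $\mathcal G$, exactly when*

$$\Delta_-(m(\omega))\le|\omega|\le\Delta_+(m(\omega)).$$

*We have $C=1$ when $|\omega|<\Delta_-(m(\omega))$ and $|m(\omega)|<\gamma$. At all other real gap frequencies $C=0$.*

*(b) We have $\nu=0$ on $\mathcal G$. If a loop in $\mathcal G$ crosses the real axis at points $\omega_j$, with $\epsilon_j=1$ for upward and $\epsilon_j=-1$ for downward crossings, then*

$$W(\Gamma)=\sum_j\epsilon_j\,C(\omega_j). \tag{7}$$

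*(c) A compact $K\subset\mathcal G$ can be cleared by a Hermitian boundary term if and only if it contains no real frequency with $C=1$.*

*Proof.* (a) Since $b_1+b_2+b_3=0$, the number $w$ is the trace of a general diagonal $SU(3)$ matrix. These traces fill the closed region $D$ bounded by the deltoid $2e^{i\theta}+e^{-2i\theta}$ [20].

For real $\omega$ the auxiliary eigenvalues are $-\omega\pm E$, where

$$E^2=3+2\,\mathrm{Re}\,w+(m-2\tau\,\mathrm{Im}\,w)^2 .$$

This is strictly increasing in $\mathrm{Re}\,w$, so its extremes lie on the deltoid, where $E$ equals Eq. (6). By connectedness, $E$ takes every value in $[\Delta_-,\Delta_+]$.

The only zeros of $f$ are the Dirac points $\mathbf k_\pm=(\pm4\pi/(3\sqrt3),0)$. There $f$ has winding number $\pm1$ and $d=m\pm\gamma$. The lower eigenvector $(d-E,f)$ vanishes only at the Dirac points with $d>0$, and its degree there is the winding number of $f$. Summing these degrees gives the stated $C$ for $|\omega|<\Delta_-$. For $|\omega|>\Delta_+$ the matrix $P$ is definite, so $C=0$.

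With $p_\pm=m(\omega)\pm\gamma-\omega$, both cases can be written as

$$C(\omega)=\mathbf 1(p_-<0)-\mathbf 1(p_+<0). \tag{8}$$

(b) For $\omega\in\mathcal G$, the determinant $\omega^2-|f|^2-d^2$ is a nonvanishing function of $w$ on the contractible set $D$. It therefore has a continuous logarithm, and $\nu=0$.

To compute $W$, use the periodic gauge $f\to e^{-i\mathbf k\cdot a_1}f$. Gram–Schmidt factorization writes $P$ as an $SU(2)$ matrix times a triangular matrix, and the latter does not contribute to $W$. Up to a universal sign, $W$ is thus the degree of the normalized first column $(d-\omega,f)$ as a map to $S^3$.

The preimages of a point $(z,0)$ lie over $\mathbf k_\pm$. Counting them gives

$$W(\Gamma)=\mathrm{wind}_\Gamma(p_-/p_+).$$

The sign is fixed by the case $m=0$, where a loop around the lower band has $W=1$ and encloses the zero of $p_-$ only.

For $\mathrm{Im}\,\omega\ge0$ define $\eta=\sqrt{\omega-|f|}\sqrt{\omega+|f|}$, with both roots in the closed first quadrant. This function is continuous, has $\mathrm{Im}\,\eta\ge0$, and equals $\omega$ at $\mathbf k_\pm$. Since $\det P=\eta^2-d^2$, the function $v=d-\eta$ does not vanish for $\omega\in\mathcal G$, and $v(\mathbf k_\pm)=p_\pm$.

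Let $\Lambda(\omega)$ be the increment of $\log v$ along a fixed path from $\mathbf k_+$ to $\mathbf k_-$. It is a continuous logarithm of $p_-/p_+$ on $\mathcal G\cap\{\mathrm{Im}\,\omega\ge0\}$. For real $\omega$ we have $\mathrm{Im}\,v\le0$, so $\arg v$ stays in $[-\pi,0]$. Equation (8) then gives

$$\mathrm{Im}\,\Lambda(\omega)=-\pi C(\omega).$$

In the lower half-plane we use the logarithm $\overline{\Lambda(\bar\omega)}$. The logarithm so defined jumps by $-2\pi iC$ at an upward crossing. Its total change around $\Gamma$, jumps included, is zero, which gives Eq. (7).

(c) Remove from $\mathcal G$ the real frequencies with $C=1$. The remaining set is open and symmetric, and by (b) all invariants vanish on it. Theorem 1(b) gives sufficiency, and Sec. III B gives necessity. ∎

Equation (6) explains the numerical diagram of Ref. [4]. For $|m|\ge\gamma$ the minimum lies at a Dirac point, because $|2\tau\,\mathrm{Im}\,w|\le\gamma$. Hence $\Delta_-=|m|-\gamma$. For the parameters of Ref. [4], the trivial insulator between the bands is therefore exactly the region

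$$|M+\tanh\omega|>3\sqrt3+|\omega| .$$

For $|m|\le\gamma$, some $\theta\in[2\pi/3,4\pi/3]$ makes the square bracket in Eq. (6) vanish, and $|1+2\cos\theta|\le1$ there. Hence $\Delta_-\le1$. The topological phase is thus confined to $|\omega|<t_1$, as observed in Ref. [4], and this holds for every $t_2$ and every mass function.

The bound is sharp when $\gamma\ge1$. At $m=0$, with $c=\cos\theta$, the square of Eq. (6) equals

$$1+4(1+c)\big[c+4\tau^2(1-c)^3\big].$$

This is at least one, since $-c/(1-c)^3\le4/27$, and it equals one at $c=-1$. Every real $\omega\in\Omega$ with $|\omega|<t_1$ is then topological for $M=-\omega M_s(\omega)$.

## IV. Summary

We have proved a necessary and sufficient bulk-edge correspondence for nonlinear eigenvalue problems on two-dimensional lattices. The integers $\nu$ and $W$, together with $C$ in the Hermitian case, are the only obstructions to removing edge states from a region of the complex frequency plane. Media with equal invariants can be joined without interface states, and each can approximate the edge spectra of the other. For the Haldane model, the phase boundaries are given exactly by Eq. (6), and the auxiliary Chern number determines the other invariants at any strength of the nonlinearity.

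The results concern straight periodic edges and frequencies outside the bulk spectrum. Our construction gives no bound on the depth or range of the boundary term and does not ensure that it is passive. Whether passivity creates further obstructions remains open.

## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[2] Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993).

[3] T. Isobe, T. Yoshida, and Y. Hatsugai, Phys. Rev. Lett. **132**, 126601 (2024).

[4] S. Cheng, Y. Jiang, and Gao Xianlong, arXiv:2311.14229.

[5] C. Bai and Z. Liang, arXiv:2501.02478.

[6] T. Yoshida, T. Isobe, and Y. Hatsugai, Phys. Rev. B **111**, 064310 (2025).

[7] Y.-P. Ma, M.-J. Gao, and J.-H. An, arXiv:2511.13076.

[8] K. Otsuka and K. Yokomizo, arXiv:2604.24284.

[9] M. G. Silveirinha, arXiv:1901.01408.

[10] K. Kawabata, K. Shiozaki, M. Ueda, and M. Sato, Phys. Rev. X **9**, 041015 (2019).

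[11] G. Chaudhary, M. Levin, and A. A. Clerk, arXiv:2104.07449.

[12] R. B. Melrose and P. Piazza, J. Differential Geom. **46**, 99 (1997); U. Bunke, arXiv:math/0201112, Sec. 5.1.

[13] A. Gardin, E. Cobanera, and G. C. Tettamanzi, arXiv:2612.04660, Appendix D.

[14] H. Grauert, Math. Ann. **135**, 263 (1958).

[15] M. G. Zaidenberg, S. G. Krein, P. A. Kuchment, and A. A. Pankov, Russ. Math. Surv. **30**(5), 115 (1975).

[16] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).

[17] M. F. Atiyah, Q. J. Math. **19**, 113 (1968).

[18] J.-L. Koszul and B. Malgrange, Arch. Math. **9**, 102 (1958).

[19] X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).

[20] N. Kaiser, J. Phys. A **39**, 15287 (2006).
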